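\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\N{\mathcal N}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\TT{\mathbb T}
\def\EE{\mathbb E}
\def\e{\mathbf e}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}

\title[Poisson law in zero entropy]{Poisson law for smooth dynamical systems of zero entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Poisson law for visits to small balls is compatible with zero topological entropy for $C^\infty$ and for real analytic volume preserving diffeomorphisms. Every closed connected manifold of dimension at least two, except the sphere $S^2$, the projective plane and the Klein bottle, carries a $C^\infty$ volume preserving flow of zero topological entropy whose time-one map satisfies this law at almost every point. The three exceptions carry no such flow. We also give an explicit real analytic $T,T^{-1}$ transformation of zero topological entropy which satisfies the law at every point.
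\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

For many chaotic systems, the times at which an orbit enters a small ball form, after normalization, an approximate Poisson process. The book \cite{book} surveys such results. Integrable systems lead to other limits \cite{DMS}, and the Poisson law is usually regarded as a sign of chaos. In this work we ask whether, for a smooth volume preserving system, it forces the entropy to be positive.

Let us fix the definitions. Let $F$ preserve a probability measure $\rho$ on a space $Z$. The process of visits to a set $A$ of measure $a>0$ is
\[
\N_A(z)=\N^F_A(z):=\sum_{n\ge1\,:\,F^n(z)\in A}\delta_{an}\,.
\]
Suppose that $Z$ is a closed manifold and that $\rho$ is a \emph{volume}, that is a probability measure with a positive $C^\infty$ density. We say that $F$ \emph{satisfies the Poisson law at} $z_0$ if, for every Riemannian metric on $Z$, the process $\N_{B_r(z_0)}$ converges in distribution to the standard Poisson process as $r\to0$, both under $\rho$ and under $\rho(\cdot|B_r(z_0))$. Measures on $[0,\infty[$ are endowed with the vague topology. In particular, the normalized hitting and return times are then asymptotically exponential.

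Grzegorek and Kupsa \cite{GK} constructed a symbolic process of zero entropy with exponential return times to cylinders. On manifolds, the closest work is that of Auer \cite{Auer}. He proved a criterion for the Poisson law in skew products and applied it to a cocycle of Dolgopyat, Dong, Kanigowski and N\'andori \cite{DDKN} over a Diophantine translation. This gives zero entropy maps satisfying the law at every point. These maps are only finitely differentiable, and necessarily so, since a centered $C^\infty$ cocycle over a Diophantine translation is a coboundary. They also live on special manifolds of large dimension: the example given in \cite{Auer} is on $\TT^2\times SL_n(\RR)/\Gamma$ with $n>10$.

The same regularity barrier appeared in \cite{DDKN} for the classical central limit theorem. It was overcome by Dolgopyat, Fayad and Kanigowski \cite{DFK} for flows, and by Colbrook and Stepaniants \cite{CS} for diffeomorphisms, in dimension five. For the Poisson law, to our knowledge, no $C^\infty$ example of zero entropy was known, nor any example in low dimension. We prove the following.
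\begin{itemize}
\item There is an explicit \emph{real analytic} volume preserving diffeomorphism of zero topological entropy which satisfies the Poisson law at \emph{every} point (Theorem~\ref{thm:analytic}).
\item \emph{Every} closed connected manifold of dimension $d\ge2$, except $S^2$, the projective plane and the Klein bottle, carries a $C^\infty$ volume preserving flow of zero topological entropy whose time-one map satisfies the Poisson law almost everywhere (Theorem~\ref{thm:main}).
\end{itemize}
The second statement is our main result. Dimension two is the smallest possible, and the list of manifolds is optimal for time-one maps of flows (Remark~\ref{rem:sharp}). We do not know whether the three exceptional surfaces carry other diffeomorphisms with these properties.

Our starting point is the analysis by P\`ene and Saussol \cite{PS} of the generalized $T,T^{-1}$ transformation
\begin{equation}\label{eq:F}
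F(x,y)=\big(f(x),g^{h(x)}(y)\big),\qquad F^n(x,y)=\big(f^n(x),g^{h_n(x)}(y)\big),
\end{equation}
where $h_n=\sum_{k=0}^{n-1}h\circ f^k$. They view a visit of $F$ as a visit of the base $f$, which the fibre accepts or rejects according to the value of $h_n$. Well separated values give almost independent decisions, and the limit is Poisson when clusters of close values are negligible. In \cite{PS} the clusters are controlled by a local limit theorem, for a base of positive entropy. However, the scheme itself only needs evenly spread visits of the base and a cocycle which separates them.

We obtain this separation in zero entropy in two ways. In the analytic example, $h_n$ is a vector of quadratic Weyl sums whose norm is at least $\sqrt n/2$ at every point. For the flows, the fibre is the time modulo one and the cocycle is the roof function. We perturb the roof at random near a flat singularity. A logarithmic power of close passages to the singularity cuts the orbit into independent blocks, and the perturbation needed for this is still $C^\infty$. Obtaining Poisson statistics from a randomly chosen function is an idea of Sinai \cite{Sinai}, in a lattice point problem. Flows with a degenerate fixed point go back to Kochergin \cite{Koc}, and slowing down a system in order to carry it to other manifolds goes back to \cite{Anosov,Katok,BFK}.

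Section~\ref{sec:analytic} treats the analytic example. In Section~\ref{sec:cv} we deduce the main theorem from an estimate for circle extensions, proved in Section~\ref{sec:laplace}, and from a construction carried out in Section~\ref{sec:flow}. The appendix gathers general facts on processes of visits.

Throughout, $\TT=\RR/\ZZ$, $\e(t)=e^{2i\pi t}$, and $\|t\|$ is the distance from $t$ to $\ZZ$. We often use the elementary bound
\begin{equation}\label{eq:bad}
\|q\sqrt2\|\ge\frac1{4|q|}\qquad(q\in\ZZ\setminus\{0\}).
\end{equation}
We denote by $\Psi$ the set of Lipschitz functions $\psi\colon\RR\to[0,\infty[$ with compact support in $]0,\infty[$. Given $\psi\in\Psi$, we fix $T$ such that $\psi=0$ outside $[0,T]$ and we set
\[
w:=1-e^{-\psi},\qquad L_F(A,\psi):=\int e^{-\N_A^F(\psi)}\,d\rho,\qquad
\Lambda(\psi):=\exp\Big(-\int w(t)\,dt\Big).
\]
By Lemma~\ref{lem:general}, the Poisson law at $z_0$ follows from $L_F(B_r(z_0),\psi)\to\Lambda(\psi)$ for all $\psi\in\Psi$ and all metrics.

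\section{An analytic $T,T^{-1}$ transformation}\label{sec:analytic}

In this section $F$ is the map \eqref{eq:F} on $Z=X\times Y$, with $\rho=\mu\otimes\nu$ and the following data. We do not try to optimize the dimension.

\begin{hypothesis}\label{hyp:analytic}
Let $\alpha=\sqrt2$ and $J=10^9$.
\begin{itemize}
\item[(A)] $X=\TT^2$, $\mu$ is the Lebesgue measure and $f(x_1,x_2)=(x_1+\alpha,x_2+x_1)$.
\item[(B)] $Y=SL_{2J+1}(\RR)/\Gamma$ with $\Gamma$ a cocompact lattice, and $\nu$ is the Haar probability measure. For $t\in\RR^{2J}$, $g^t$ is the left multiplication by $\operatorname{diag}(e^{t_1},\dots,e^{t_{2J}},e^{-t_1-\dots-t_{2J}})$.
\item[(C)] $h\colon X\to\mathbb C^J=\RR^{2J}$ is given by $h(x)=J^{-1/2}\big(\e(kx_1+Jx_2)\big)_{0\le k<J}$.
\end{itemize}
\end{hypothesis}

The action $g$ is exponentially mixing of all orders, by a theorem of Bj\"orklund, Einsiedler and Gorodnik \cite[Theorem 1.1]{BEG}. Precisely, for each $k\ge2$ there exist $C,\delta>0$ and $s$ such that, for all $\phi_1,\dots,\phi_k\in C^\infty(Y)$ and $t^1,\dots,t^k\in\RR^{2J}$,
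\begin{equation}\label{eq:mem}
\Big|\int\prod_{i=1}^k\phi_i\circ g^{t^i}\,d\nu-\prod_{i=1}^k\int\phi_i\,d\nu\Big|
\le Ce^{-\delta\min_{i\ne j}|t^i-t^j|}\prod_{i=1}^k\|\phi_i\|_{C^s}\,.
\end{equation}

\begin{theorem}\label{thm:analytic}
Assume Hypothesis~\ref{hyp:analytic}. The real analytic diffeomorphism $F$ preserves $\rho$, has zero topological entropy, and satisfies the Poisson law at every point of $Z$.
\end{theorem}

The new ingredient is the lower bound in the next proposition. Upper bounds of order $\sqrt n$ for such sums are due to Hardy and Littlewood \cite{HL}.

\begin{proposition}\label{pro:weyl}
For every $x\in X$ and every $n\ge0$, we have $\frac12\sqrt n\le|h_n(x)|\le2\sqrt n$.
\end{proposition}

\begin{proof}
We argue by induction, the case $n=0$ being trivial. Let $n\ge1$ and $m=\lceil n/100\rceil$, and consider the smoothed sum
\[
V:=\frac1m\sum_{i=0}^{m-1}h_n(f^ix)=\sum_{l\in\ZZ}u(l)\,h(f^lx),\qquad u:=\frac1m\,1_{[0,n[}*1_{[0,m[}\,.
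\]
We have $h_n(f^ix)-h_n(x)=h_i(f^nx)-h_i(x)$ and $i<n/100$. So the induction hypothesis gives $|V-h_n(x)|\le0.4\sqrt n$, and it suffices to prove that
\begin{equation}\label{eq:V}
0.9\sqrt n\le|V|\le1.1\sqrt n\,.
\end{equation}

Since $f^l(x)=(x_1+l\alpha,\,x_2+lx_1+\binom l2\alpha)$, we have for $q\ne0$
\[
\langle h(f^{l+q}x),h(f^lx)\rangle=\theta_q\,\e(Jq\alpha l)\,\frac{1-\e(Jq\alpha)}{J(1-\e(q\alpha))}\,,
\]
where $\theta_q$ has modulus one and does not depend on $l$. Set $v_q(l)=u(l+q)u(l)$ and $\widehat v_q(t)=\sum_lv_q(l)\e(lt)$. Using $|h|=1$ and $|1-\e(t)|\ge4\|t\|$, we get
\begin{equation}\label{eq:offdiag}
\Big||V|^2-\sum_lu(l)^2\Big|\le\sum_{0<|q|<2n}\frac{|1-\e(Jq\alpha)|\,|\widehat v_q(Jq\alpha)|}{4J\|q\alpha\|}\,.
\end{equation}
Write $\Delta u(l)=u(l)-u(l-1)$. Then $0\le u\le1$ and $\Delta u=\frac1m(1_{[0,m[}-1_{[n,n+m[})$. The Leibniz rule gives $\|\Delta v_q\|_{\ell^1}\le4$ and $\|\Delta^2v_q\|_{\ell^1}\le12/m$. Summing by parts once or twice, we obtain
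\[
|1-\e(t)|\,|\widehat v_q(t)|\le4\min\Big(1,\frac1{m\|t\|}\Big).
\]
By \eqref{eq:bad}, the points $q\alpha$, $|q|<2n$, are $\frac1{16n}$-separated in $\TT$, and the points $Jq\alpha$ are $\frac1{16Jn}$-separated. Both families contain $0$. Hence
\[
\sum_{0<|q|<2n}\|q\alpha\|^{-2}\le2\sum_{i\ge1}\Big(\frac{16n}i\Big)^2\le(32n)^2
\]
and
\[
\sum_{0<|q|<2n}\min\Big(1,\frac1{m\|Jq\alpha\|}\Big)^2\le2\int_0^\infty\min\Big(1,\frac{16Jn}{mt}\Big)^2dt=\frac{64Jn}m\le6400J\,.
\]
By the Cauchy--Schwarz inequality, \eqref{eq:offdiag} is at most $2560\,n/\sqrt J\le n/10$. Finally $0.99n\le n-m+1\le\sum_lu(l)^2\le n$. This proves \eqref{eq:V}.
\end{proof}

With this proposition at hand, one could conclude using the criterion of \cite{Auer}. We give a direct argument by moments, following the scheme of \cite{PS}. It is short because there is no cluster at all.

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
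The derivatives of $f^n$ and of $h_n$ grow polynomially in $n$, and the derivative of $(t,y)\mapsto g^t(y)$ is $O(e^{C|t|})$. Thus $\log\|DF^n\|_\infty=O(\sqrt n)$ by Proposition~\ref{pro:weyl}. Let $d=\dim Z$. The classical bound $h_{\rm top}(F^n)\le d\log^+\|DF^n\|_\infty$ gives $h_{\rm top}(F)=0$.

Fix $z_0=(x_0,y_0)$, a Riemannian metric and $\psi\in\Psi$. Set $B_r=B_r(z_0)$ and $a=\rho(B_r)\sim cr^d$. Choose smooth functions $1_{B_r}\le\chi\le1_{B_{r+r^2}}$ with $\|\chi\|_{C^s}=O(r^{-2s})$ for each $s$. Then $\int\chi\,d\rho\sim a$, so that
\[
L_F(B_r,\psi)=\int\prod_{n\ge1}\big(1-w(an)\,\chi\circ F^n\big)\,d\rho+o(1).
\]
By the Bonferroni inequalities it suffices to prove that, for every $k\ge1$,
\begin{equation}\label{eq:Mk}
M_k:=\sum_{1\le n_1<\dots<n_k}\int\prod_{i=1}^kw(an_i)\,\chi\circ F^{n_i}\,d\rho\longrightarrow\frac1{k!}\Big(\int w\Big)^k.
\end{equation}

Set $\bar\chi(x)=\int\chi(x,y)\,d\nu(y)$. We claim that, uniformly in $x$ and $n_1<\dots<n_k$,
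\begin{equation}\label{eq:factor}
\int\prod_{i=1}^k\chi(F^{n_i}(x,y))\,d\nu(y)=\prod_{i=1}^k\bar\chi(f^{n_i}x)+O\big(r^{-2sk}e^{-c'/\sqrt r}\big).
\end{equation}
Indeed, the integral and the product both vanish unless all the points $f^{n_i}x$ are within $O(r)$ of $x_0$. In that case $\|(n_j-n_i)\alpha\|=O(r)$, so that $n_j-n_i\ge c''/r$ for $i<j$ by \eqref{eq:bad}. Proposition~\ref{pro:weyl} then gives
\[
|h_{n_j}(x)-h_{n_i}(x)|=|h_{n_j-n_i}(f^{n_i}x)|\ge\tfrac12\sqrt{c''/r}\,,
\]
and \eqref{eq:mem} proves the claim.

There are $O(a^{-k})$ nonzero terms in $M_k$, so the errors in \eqref{eq:factor} add up to $o(1)$. Since $\|\bar\chi\|_\infty\to0$, \eqref{eq:Mk} will follow from
\begin{equation}\label{eq:mean}
\sum_{n\ge1}w(an)\,\bar\chi(f^nx)\longrightarrow\int w\quad\text{uniformly in }x.
\end{equation}
For $p\in\ZZ^2\setminus\{0\}$ we have $\sum_{n=1}^N\e(p\cdot f^nx)=O(|p|N^{2/3})$. This follows from \eqref{eq:bad}: the sum is geometric if $p_2=0$, and otherwise its squared modulus is at most
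\[
N+\sum_{q=1}^{N-1}\|p_2q\alpha\|^{-1}=O\big(|p_2|N\log(2N)\big).
\]
Moreover $\|\bar\chi\|_{C^4}=O(r^{d-10})$, because the support of $\chi$ projects to a set of $\nu$-measure $O(r^{d-2})$. Expanding $\bar\chi$ in Fourier series, we get for $N\le T/a$
\[
\sum_{n=1}^N\bar\chi(f^nx)-N\int\chi\,d\rho=O(N^{2/3}r^{d-10})=O(r^{d/3-10})=o(1),
\]
as $d>30$. A summation by parts gives \eqref{eq:mean}.
\end{proof}

\section{Convergence in distribution for smooth flows}\label{sec:cv}

\begin{theorem}\label{thm:main}
Let $Z$ be a closed connected manifold of dimension $d\ge2$, other than $S^2$, the projective plane and the Klein bottle. Let $\rho$ be a volume on $Z$. There exists a $C^\infty$ flow on $Z$ preserving $\rho$, with zero topological entropy, whose time-one map satisfies the Poisson law at $\rho$-almost every point.
\end{theorem}

\begin{remark}\label{rem:sharp}
The restrictions on $Z$ are necessary. First, the Poisson law at almost every point implies ergodicity. Indeed, let $E$ be invariant with $\rho(E)>0$, and let the balls $B_r$ be centered at a density point of $E$ where the law holds. Then
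\[
\rho\big(E^c\cap\{\N_{B_r}([0,t])\ge1\}\big)\le t\,\rho(B_r\setminus E)/\rho(B_r)\to0,
\]
so that $\rho(E^c)\le e^{-t}$ for all $t$. Now flows on the three excluded surfaces have no dense orbit, by the Poincar\'e--Bendixson theorem and \cite{Markley}. On the circle, an ergodic volume preserving diffeomorphism is conjugate to a rotation, and its first return time to an interval takes at most three values \cite{Slater}.
\end{remark}

\subsection{Study of a circle extension}

The time-one map of a special flow is governed by the map \eqref{eq:F} in which $g$ is the rotation flow of the circle and $-h$ is the roof function. We consider the following random family of such maps.

\begin{hypothesis}\label{hyp:circle}
Let $d\ge2$ and $c_0\ge3$ be integers.
\begin{itemize}
\item[(I)] $\alpha=(\sqrt2,\sqrt3,\sqrt5,\dots)\in\RR^{d-1}$ is the vector of the square roots of the first $d-1$ primes.
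\item[(II)] For each integer $c\ge c_0$, the smooth function $\chi_c\colon\RR\to[0,1]$ is supported in $]c,c+1[$ and equals $1$ on $[c+\frac1c,c+1-\frac1c]$. Moreover $|\chi_c^{(l)}|\le C_lc^l$ for all $l$.
\item[(III)] $\omega=(\omega_c)_{c\ge c_0}$ is a sequence of independent uniform variables in $[0,1]$. Identifying $\TT$ with $[-\frac12,\frac12[$, we set
\[
\beta^\omega(u):=\sum_{c\ge c_0}\omega_c\,\chi_c\big(|\log u|^{13}\big)\ \text{ if }u>0,\qquad\beta^\omega(u):=0\ \text{ if }u\le0.
\]
\item[(IV)] $\varphi^0\colon\TT^{d-1}\to\RR$ is measurable and does not depend on $\omega$. We set $\varphi^\omega(x):=\varphi^0(x)+\beta^\omega(x_1)$ and
\[
S_\omega(x,y):=(x+\alpha,\,y-\varphi^\omega(x)),\qquad(x,y)\in\TT^{d-1}\times\TT.
\]
\end{itemize}
\end{hypothesis}

The map $S_\omega$ preserves the Lebesgue measure. We write $\varphi^\omega_n$, $n\in\ZZ$, for the Birkhoff sums of $\varphi^\omega$ over the translation by $\alpha$, and $\EE$ for the expectation in $\omega$. A \emph{box} is a product of nonempty bounded half-open intervals. Here is the central estimate. Its proof occupies Section~\ref{sec:laplace}.

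\begin{theorem}\label{thm:key}
Assume Hypothesis~\ref{hyp:circle}. Let $Q\subset\RR^d$ be a nonempty finite union of boxes, $x^*\in\TT^{d-1}$ and $\psi\in\Psi$. Then, as $r\to0$,
\[
\EE\,\big|L_{S_\omega}\big((x^*,0)+rQ,\psi\big)-\Lambda(\psi)\big|=O\big(|\log r|^{-3}\big).
\]
\end{theorem}

\begin{corollary}\label{cor:as}
Assume Hypothesis~\ref{hyp:circle}. For almost every $\omega$, almost every $x^*\in\TT^{d-1}$ has the following property. Let $(Q_r)_{r\ge0}$ be uniformly bounded measurable subsets of $\RR^d$ with $\Leb(Q_0)>0$ and $\Leb(Q_r\triangle Q_0)\to0$. Set $A_r=(x^*,0)+rQ_r$. Then, for every $\psi\in\Psi$ and every probability density $\gamma$ on $\TT^{d-1}$,
\[
\int e^{-\N^{S_\omega}_{A_r}(\psi)}\,\gamma(x)\,dx\,dy\longrightarrow\Lambda(\psi)\quad\text{as }r\to0.
\]
\end{corollary}

\begin{proof}
The bound of Theorem~\ref{thm:key} is summable along $r_k=e^{-\sqrt k}$. By Fubini's theorem, for almost every $(\omega,x^*)$ we thus have
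\[
L_{S_\omega}((x^*,0)+r_kQ,\psi)\to\Lambda(\psi)
\]
for all finite unions $Q$ of rational boxes and all $\psi$ in the countable set $\Psi_0$ of Lemma~\ref{lem:general}. Fix such a pair.

Given $r$, let $k$ satisfy $r_{k+1}<r\le r_k$. Then $r/r_k\to1$, so $(r/r_k)Q_r$ tends to $Q_0$ in measure. The set $Q_0$ is approximated in measure, as closely as we wish, by the sets $Q$ above. Lemma~\ref{lem:stable} therefore gives the result for $\gamma=1$ and $\psi\in\Psi_0$. By Lemma~\ref{lem:general} it holds for all $\psi\in\Psi$.

Now set $G_r(x)=\int e^{-\N_{A_r}(\psi)}\,dy$ and $a=\Leb(A_r)$. Composing with $S_\omega$, we get
\[
\|G_r(\cdot+\alpha)-G_r\|_{L^1}\le a\sum_{n\ge1}|\psi(an)-\psi(an-a)|=O(a).
\]
So every weak-$*$ limit point of $G_r$ in $L^\infty$ is invariant under the translation by $\alpha$. It is thus constant, equal to $\Lambda(\psi)$. This gives the result for every $\gamma$.
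\end{proof}

\subsection{Study of the time-one map}

The next proposition, proved in Section~\ref{sec:flow}, realizes the functions $\varphi^\omega$ as roofs of smooth flows on $Z$.

\begin{proposition}\label{pro:flow}
Let $Z$ be as in Theorem~\ref{thm:main}. There exist $c_0$, an integrable function $\varphi^0$ with $\inf\varphi^0>0$, an open set $O\subset\TT^{d-1}$ of full measure and a smooth embedding $j\colon O\to Z$ with the following property. For every $\omega$ there is a $C^\infty$ flow $\Phi$ on $Z$, with zero topological entropy, transverse to $j(O)$ and preserving a volume $\rho^\omega$, such that
\begin{itemize}
\item[(a)] $\Phi_{\varphi^\omega(x)}(j(x))=j(x+\alpha)$ for almost every $x$;
\item[(b)] the map $\Theta(x,s):=\Phi_s(j(x))$ is an isomorphism modulo null sets from $\{(x,s):0\le s<\varphi^\omega(x)\}$, endowed with $dx\,ds/\bar\varphi$, to $(Z,\rho^\omega)$. Here $\bar\varphi:=\int\varphi^\omega\,dx$.
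\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $c_0$ and $\varphi^0$ from Proposition~\ref{pro:flow}, then fix $\omega$ as in Corollary~\ref{cor:as}. Write $\varphi=\varphi^\omega$, $S=S_\omega$ and $F=\Phi_1$. By Moser's theorem \cite{Moser}, some diffeomorphism of $Z$ sends $\rho^\omega$ to $\rho$. Our definition of the Poisson law involves all metrics, so it is invariant under smooth conjugacy. We may therefore work with $\rho^\omega$. For the same reason, the set of points where the law holds is invariant under $\Phi$. By (b), it is enough to prove the law at $z_0=j(x^*)$, for $x^*\in O$ as in Corollary~\ref{cor:as}.

Near $(x^*,0)$ the map $\Theta$ is a diffeomorphism onto a neighbourhood of $z_0$. It sends $dx\,ds/\bar\varphi$ to $\rho^\omega$, by (b) and invariance. Hence, for small $r$,
\[
B_r(z_0)=\Theta(A_r),\qquad A_r=(x^*,0)+rQ_r,\qquad a:=\Leb(A_r)=\bar\varphi\,\rho^\omega(B_r(z_0)),
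\]
where the sets $Q_r$ are uniformly bounded and converge in measure to an ellipsoid.

Pick $(x,s)$ at random with the law in (b). Let $s'$ be uniform in $[0,1]$ and independent of $(x,s)$, and set $y=s+s'$. Then $z:=\Theta(x,y)$ has law $\rho^\omega$, while $(x,y\bmod1)$ has density $\gamma(x)=\varphi(x)/\bar\varphi$ on $\TT^d$. By (a) and (b), almost surely, for every $k\in\ZZ$,
\[
F^k(z)\in B_r(z_0)\iff\exists n\in\ZZ,\quad\big(x+n\alpha,\ k+y-\varphi_n(x)\big)\in A_r\,.
\]
For small $r$, each of the integers $k$ and $n$ determines the other. This gives a bijection $n\mapsto k(n)$ from the visits of $(x,y)$ to $A_r$ under $S$ to the visits of $z$ to $B_r(z_0)$ under $F$, with $k(n)=\varphi_n(x)-y+O(r)$. Since $k(n)\le0$ for $n\le0$,
\[
\N^F_{B_r(z_0)}(\psi)=\sum_{n\ge1\,:\,S^n(x,y)\in A_r}\psi\big(a\,k(n)/\bar\varphi\big).
\]
By the ergodic theorem, $\varphi_n(x)/n\to\bar\varphi$ almost surely. For such an $x$ and for $r$ small, both $\psi(ak(n)/\bar\varphi)$ and $\psi(an)$ vanish when $n>2T/a$. Moreover $a|k(n)/\bar\varphi-n|\to0$ uniformly over the visits $1\le n\le2T/a$. The number of these visits has Lebesgue integral at most $2T$, so it is tight under $\gamma(x)\,dx\,dy$. Therefore
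\[
\N^F_{B_r(z_0)}(\psi)-\N^S_{A_r}(\psi)\to0\quad\text{in probability.}
\]
Corollary~\ref{cor:as} gives $L_F(B_r(z_0),\psi)\to\Lambda(\psi)$, and Lemma~\ref{lem:general} ends the proof.
\end{proof}

\section{Approximation of the Laplace functional}\label{sec:laplace}

We use two classical facts on the translation by $\alpha$. First, $\alpha_1=\sqrt2$ has bounded partial quotients. So there is $C_0$ such that, for every interval $I\subset\TT$,
\begin{equation}\label{eq:dense}
\text{any $\lceil C_0/|I|\rceil$ consecutive points of an orbit of $u\mapsto u+\alpha_1$ meet $I$.}
\end{equation}
Second, $1,\alpha_1,\dots,\alpha_{d-1}$ are algebraic and linearly independent over $\mathbb Q$. Niederreiter \cite{Nied} deduced from Schmidt's theorem that the discrepancy of $(n\alpha)_{n\le N}$ is then $O(N^{-1+\varepsilon})$ for all $\varepsilon>0$. In particular
\begin{equation}\label{eq:disc}
\#\{n\in P:x+n\alpha\in I\}=\#P\cdot\Leb(I)+O\big((\#P)^{1/(2d)}\big),
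\end{equation}
uniformly in $x$, in the box $I\subset\TT^{d-1}$ and in the interval of integers $P$.

\begin{proof}[Proof of Theorem~\ref{thm:key}]
We set
\[
A=(x^*,0)+rQ,\qquad a=\Leb(A)\asymp r^d,\qquad\ell=|\log r|,
\]
\[
N=\lceil T/a\rceil,\qquad D=\lceil C_0/(\ell^3a)\rceil,\qquad L(\omega)=L_{S_\omega}(A,\psi).
\]
The radius $r$ is assumed small. Constants may depend on $Q$, $\psi$, $d$ and $c_0$.

\medskip
\noindent\underline{Step 1: Visits of the base.}
Let $p_n(x)$ be the length of $\{y:(x+n\alpha,y)\in A\}$. This is also the length of $\{y:S^n_\omega(x,y)\in A\}$. As a function of $x+n\alpha$, it is a linear combination of boundedly many indicators of boxes, with coefficients $O(r)$, and its integral is $a$. By \eqref{eq:disc}, for every interval of integers $P\subset[1,N]$,
\begin{equation}\label{eq:pn}
\sum_{n\in P}p_n(x)=a\,\#P+O(\sqrt r).
\end{equation}
Since $w$ is Lipschitz, a summation by parts gives, uniformly in $x$,
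\begin{equation}\label{eq:wpn}
\sum_{n=1}^Nw(an)p_n(x)=\int w+O(\sqrt r).
\end{equation}

\medskip
\noindent\underline{Step 2: Clusters are negligible.}
We show that
\begin{equation}\label{eq:cluster}
\EE\sum_{q=1}^D\Leb(A\cap S_\omega^{-q}A)=O(a\ell^{-3}).
\end{equation}
If $(x,y)\in A\cap S_\omega^{-q}A$, then $q\alpha$ is within $Cr$ of $0$ in $\TT^{d-1}$, and $\|\varphi_q^\omega(x)\|\le Cr$. By \eqref{eq:disc}, the number of $q\le D$ satisfying the first condition is
\[
O(Dr^{d-1}+r^{-1/2})=O(\ell^{-3}r^{-1}).
\]
Fix such a $q$ and any $x$. By \eqref{eq:bad}, $q\ge1/(4Cr)$. By \eqref{eq:dense}, one of the points $x_1+i\alpha_1$, $0\le i<q$, lies in the fixed interval where $\chi_{c_0}(|\log u|^{13})=1$. Hence $\varphi^\omega_q(x)=b\,\omega_{c_0}+b'$, where $b\ge1$ is deterministic and $b'$ is independent of $\omega_{c_0}$. The variable $b\,\omega_{c_0}$ modulo one has density at most $\lceil b\rceil/b\le2$. So the event $\|\varphi_q^\omega(x)\|\le Cr$ has probability $O(r)$. Integrating over $A$, we see that this $q$ contributes $O(ar)$. This proves \eqref{eq:cluster}.

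\medskip
\noindent\underline{Step 3: Concentration in the variables of one scale.}
We call $I_c:=\{0<u<\frac12:c\le|\log u|^{13}<c+1\}$ a \emph{cell}. Its \emph{margin} is the part where $\chi_c(|\log u|^{13})\ne1$. Let $\mathcal C$ be the set of $c$ such that $I_c$ meets $[\ell^3a,2\ell^3a]$.

On $[\frac12\ell^3a,3\ell^3a]$, the function $|\log u|^{13}$ is of order $\ell^{13}$ and its derivative is of order $\ell^9/a$ in absolute value. Thus $\#\mathcal C=O(\ell^{12})$, and for $c\in\mathcal C$
\begin{equation}\label{eq:cells}
|I_c|=O(a\ell^{-9}),\qquad|\text{margin of }I_c|=O(a\ell^{-22}).
\end{equation}
Changing one variable $\omega_c$, $c\in\mathcal C$, modifies $\N_A(\psi)$ only at points $(x,y)$ such that $x_1+n\alpha_1\in I_c$ for some $0\le n<N$. So it modifies $L$ by at most $N|I_c|=O(\ell^{-9})$.

Let $\EE_{\mathcal C}$ denote the integration in $(\omega_c)_{c\in\mathcal C}$, the other variables being fixed. By the Efron--Stein inequality \cite{Steele}, the variance of a function of independent variables is at most the sum of its squared oscillations in each variable. Therefore
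\begin{equation}\label{eq:var}
\EE\,|L-\EE_{\mathcal C}L|=O\big((\ell^{12}\ell^{-18})^{1/2}\big)=O(\ell^{-3}).
\end{equation}

\medskip
\noindent\underline{Step 4: Decomposition into independent blocks.}
Call $x$ \emph{good} if no point $x_1+n\alpha_1$, $0\le n<N$, lies in the margin of a cell $I_c$ with $c\in\mathcal C$. By \eqref{eq:cells}, the other $x$ form a set of measure $O(\ell^{-10})$.

Fix a good $x$ and the variables $\omega_c$, $c\notin\mathcal C$. Let $n_1<\dots<n_k$ be the times in $[0,N[$ at which $x_1+n\alpha_1$ lies in $\bigcup_{c\in\mathcal C}I_c$, and let $I_{c_1},\dots,I_{c_k}$ be the cells visited. By \eqref{eq:bad}, these points of the orbit are $\frac1{4N}$-separated, whereas the cells have length $o(1/N)$. So $c_1,\dots,c_k$ are \emph{distinct}.

Set $n_0=0$, $n_{k+1}=N$ and $P_i=\,]n_i,n_{i+1}]\cap\ZZ$. These blocks partition $\{1,\dots,N\}$, and $\#P_i\le D$ by \eqref{eq:dense}. For $n\in P_i$, the second coordinate of $S_\omega^n(x,y)$ is the sum of a fixed number and of
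\[
U_i:=y-\omega_{c_1}-\dots-\omega_{c_i}\pmod1.
\]
Let $\EE'$ denote the integration in $y$ and in $(\omega_c)_{c\in\mathcal C}$. Under $\EE'$, the variables $U_0,\dots,U_k$ are independent and uniform on $\TT$. Consequently
\begin{equation}\label{eq:product}
\EE'\big[e^{-\N_A(\psi)}\big]=\prod_{i=0}^k\EE'\Big[\prod_{n\in P_i}\big(1-w(an)\,1_A\circ S_\omega^n\big)\Big].
\end{equation}

\medskip
\noindent\underline{Step 5: Conclusion.}
Set $\lambda_i=\sum_{n\in P_i}w(an)p_n(x)$. For numbers $t_n\in[0,1]$ we have
\[
0\le\prod_n(1-t_n)-1+\sum_nt_n\le\sum_{n<n'}t_nt_{n'}\,.
\]
So the $i$-th factor in \eqref{eq:product} differs from $e^{-\lambda_i}$ by at most
\[
\lambda_i^2+\sum_{n<n'\text{ in }P_i}\EE'\big[1_A\circ S^n_\omega\cdot1_A\circ S_\omega^{n'}\big].
\]
All factors lie in $[0,1]$, so these errors add up. By \eqref{eq:pn}, $\max_i\lambda_i=O(\ell^{-3})$. By \eqref{eq:wpn}, $\sum_i\lambda_i=\int w+O(\sqrt r)$. Hence, for good $x$,
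\[
\big|\EE'[e^{-\N_A(\psi)}]-\Lambda(\psi)\big|\le O(\ell^{-3})+\sum_{n=1}^N\sum_{q=1}^D\EE'\big[1_A\circ S^n_\omega\cdot1_A\circ S_\omega^{n+q}\big].
\]
We integrate in $x$ and in the remaining variables $\omega_c$. Since $S_\omega$ preserves the Lebesgue measure, \eqref{eq:cluster} yields
\[
\EE\,|\EE_{\mathcal C}L-\Lambda(\psi)|\le O(\ell^{-3})+N\,\EE\sum_{q=1}^D\Leb(A\cap S_\omega^{-q}A)=O(\ell^{-3}).
\]
Together with \eqref{eq:var}, this proves the theorem.
\end{proof}

\section{Construction of the flow}\label{sec:flow}

It remains to prove Proposition~\ref{pro:flow}. We first work on a torus, and then carry the flow to $Z$.

\subsection{A flat singularity on the torus}

Let $M$ be the quotient of $\TT^{d-1}\times\RR$ by $(x,v+1)\sim(x+\alpha,v)$. The map $(x,v)\mapsto(x+v\alpha,v)$ identifies $M$ with $\TT^d$. We use the fundamental domain $-\frac12\le v<\frac12$, and we represent $x_1$ by $u\in[-\frac12,\frac12[$. Write $(u,v)=(R\cos\theta,R\sin\theta)$ with $\theta\in\,]-\pi,\pi]$, and set $K_0=\{R=0\}$.

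Choose a smooth function $G$ with $G(R)=e^{-1/R^2}$ for $R\le\frac18$, $G(R)=R$ for $R\ge\frac14$, and $G'>0$ for $R>0$. Set
\[
H(u,v):=G(R)\cos\theta,\qquad\mathcal X:=-\partial_vH\,\partial_u+\partial_uH\,\partial_v\,.
\]
Since $\mathcal X=\partial_v$ for $R\ge\frac14$, this is a smooth vector field on $M$. It preserves the Lebesgue measure and vanishes on $K_0$. Outside $K_0$ its orbits satisfy
\begin{equation}\label{eq:speed}
\dot v=G'(R)\cos^2\theta+\frac{G(R)}R\sin^2\theta>0,\qquad\dot\theta=\frac{G'(R)}R\cos\theta.
\end{equation}
Let $j_0(x)=(x,-\frac12)$. For $x_1\ne0$, the orbit of $j_0(x)$ follows the level $H=x_1$, which avoids $K_0$, until it reaches $(x,\frac12)=j_0(x+\alpha)$. We call this arc $\Gamma_x$, without its last point. These arcs are disjoint and cover $M$ up to a null set. If $t$ is the time along them, the Lebesgue measure of $M$ is $dx\,dt$.

Fix a smooth function $\zeta\ge0$ supported in $]-1,1[$, with integral one, and define
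\[
\eta^\omega:=2R^{-4}H\,\beta^\omega(H)\,\zeta(\theta)\ \text{ if }0<R<\tfrac18,\qquad\eta^\omega:=0\ \text{ elsewhere.}
\]

\begin{lemma}\label{lem:noise}
Let a neighbourhood of $K_0$ be given. If $c_0$ is large enough then, for every $\omega$, the function $\eta^\omega$ is nonnegative, $C^\infty$ on $M$ and supported in this neighbourhood. Moreover $\int_{\Gamma_x}\eta^\omega\,dt=\beta^\omega(x_1)$ whenever $x_1\ne0$.
\end{lemma}

\begin{proof}
If $\beta^\omega(H)\ne0$ and $|\theta|\le1$, then $G(R)\cos1\le H\le\exp(-c_0^{1/13})$. This forces $R$ to be as small as we wish, and proves the claim on the support.

On the sector $|\theta|\le1$, $0<R<\frac18$, we have $|\log H|^{13}=(R^{-2}-\log\cos\theta)^{13}$. This function and each of its derivatives in $(u,v)$ are bounded by a power of $1/R$. By (II) of Hypothesis~\ref{hyp:circle}, the same holds for $\beta^\omega(H)$. Because of the factor $H$, each derivative of $\eta^\omega$ is $O(R^{-C}e^{-1/R^2})$ for some $C$. So $\eta^\omega$ is smooth across $K_0$.

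Finally, $\eta^\omega$ vanishes on $\Gamma_x$ if $\beta^\omega(x_1)=0$. Otherwise $x_1$ is small and positive. By \eqref{eq:speed}, $\theta$ then increases along $\Gamma_x$ through the whole of $[-1,1]$. During this passage $R<\frac18$, so that $\dot\theta=2R^{-4}H$ and $\eta^\omega\,dt=\beta^\omega(x_1)\zeta(\theta)\,d\theta$.
\end{proof}

\subsection{From the torus to the manifold}

Let $Z$ be as in Theorem~\ref{thm:main}, with a volume $\rho$.

\begin{lemma}\label{lem:top}
There is a closed submanifold $K\subset M$ of codimension two, with trivial normal bundle and disjoint from $K_0$, such that $U:=M\setminus K$ is diffeomorphic to an open set $V\subset Z$ of full measure.
\end{lemma}

\begin{proof}
We first choose $K$ so that its exterior $E$, the complement of an open tubular neighbourhood, embeds in $Z$. If $d=2$, take for $K$ a point different from $K_0$. By the classification of surfaces, $Z$ is the connected sum of a torus and a closed surface, so it contains a copy of $E$.

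If $d\ge3$, we can write $M=\TT^3\times\TT^{d-3}$ with $K_0=C\times\TT^{d-3}$, where $C$ is a circle in $\TT^3$. Every closed orientable connected $3$-manifold is obtained from $S^3$ by surgery on a link \cite{Lick}. So $\TT^3$ contains a nonempty link $C'$ whose exterior embeds in $\RR^3$. After a small isotopy, $C'$ is disjoint from $C$. Set $K=C'\times\TT^{d-3}$. Then $E$ embeds in $\RR^3\times\TT^{d-3}$. Since $\RR\times\TT$ embeds in $\RR^2$, it follows that $E$ embeds in $\RR^d$, hence in $Z$.

Now view $E$ as a subset of $Z$, and let $W=Z\setminus\operatorname{int}E$. As $Z$ is connected, each component of $W$ meets $\partial W$. So $W$ has a Morse function for which $\partial W$ is the lowest level and is regular, and which has no critical point of index zero \cite[Theorem 8.1]{Milnor}. A backward gradient line either reaches $\partial W$ or converges to a critical point. The points of the second kind form a finite union of submanifolds of positive codimension. The points of the first kind form a collar $\partial W\times[0,\infty[$, open in $W$. Let $V$ be the union of $E$ and this collar. It is open and has full measure. Both $U$ and $V$ are obtained by attaching an open collar to $E$, so they are diffeomorphic.
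\end{proof}

Given a diffeomorphism $\iota\colon U\to V$, we define a smooth function $\sigma>0$ on $U$ by $\iota^*\rho=\sigma\Leb$.

\begin{lemma}\label{lem:flat}
One can choose $\iota$ so that $\inf\sigma>0$ and so that the vector field $\mathcal Y:=\iota_*(\mathcal X/\sigma)$, extended by zero outside $V$, is $C^\infty$ on $Z$.
\end{lemma}

\begin{proof}
We orient $M$ and view densities on $U$ as $d$-forms. Let $\Sigma=K\times S^1$, and let $(p,\tau)\in\Sigma\times[0,1]$ be polar coordinates in a tubular neighbourhood of $K$, with radius $\tau$. Consider the $(d-1)$-form $\varpi=i_{\mathcal X}\Leb$. Its pullback to $\Sigma\times\{0\}$ vanishes, since $\dim K=d-2$. In these coordinates we thus have
\[
\varpi=\tau\,\varpi_1(\tau)+d\tau\wedge\varpi_2(\tau),\qquad\Leb=d\tau\wedge\varpi_3(\tau),
\]
where the $\varpi_i(\tau)$ are forms on $\Sigma$ depending smoothly on $\tau\in[0,1]$.

Fix a diffeomorphism $\iota_0\colon U\to V$. Let $\lambda$ be a diffeomorphism of $]0,1]$ equal to the identity near $1$. Define $\kappa\colon U\to U$ by $\kappa(p,\tau)=(p,\lambda(\tau))$ in the tubular neighbourhood, and by the identity elsewhere. We take $\iota=\iota_0\circ\kappa^{-1}$. Then $\widetilde{\mathcal Y}:=\iota_0^*\mathcal Y$ and $\sigma$ are determined in the tubular neighbourhood by
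\begin{equation}\label{eq:pull}
\begin{split}
i_{\widetilde{\mathcal Y}}(\iota_0^*\rho)&=\kappa^*\varpi=\lambda\,\varpi_1(\lambda)+\lambda'\,d\tau\wedge\varpi_2(\lambda),\\
(\sigma\circ\kappa)^{-1}\,\iota_0^*\rho&=\kappa^*\Leb=\lambda'\,d\tau\wedge\varpi_3(\lambda).
\end{split}
\end{equation}

For $i\ge2$ let $\xi_i\ge0$ be smooth and supported in $T_i:=\,]2^{-i-1},2^{-i+1}[$, with $\sum_i\xi_i=1$ on $]0,\frac14]$. Given numbers $1\ge\delta_2\ge\delta_3\ge\dots>0$, we choose $\lambda$ so that
\[
\lambda(\tau)=\int_0^\tau\sum_i\delta_i\xi_i\qquad\text{for }0<\tau\le\tfrac14.
\]
For $i\ge3$, the $C^{i+1}$ norm of $\lambda$ on $T_i$ is at most $C_i\delta_{i-1}$, with $C_i$ independent of the $\delta$'s. The vector field $\mathcal Y_i:=(\iota_0)_*(\xi_i\widetilde{\mathcal Y})$ is supported in a fixed compact subset of $V$, so it is smooth on $Z$. By \eqref{eq:pull} there are constants $C_i'$, also independent of the $\delta$'s, such that
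\[
\|\mathcal Y_i\|_{C^i(Z)}\le C'_i\delta_{i-1},\qquad(\sigma\circ\kappa)^{-1}\le C'_i\delta_{i-1}\ \text{ on }\Sigma\times T_i\,.
\]
Choose the $\delta$'s so that $C_i'\delta_{i-1}\le2^{-i}$. Then $\sum_{i\ge3}\mathcal Y_i$ converges in $C^\infty(Z)$, and it differs from $\mathcal Y$ by a smooth field with compact support in $V$. Moreover $\sigma\ge1$ outside a compact subset of $U$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:flow}]
Take $K$ and $\iota$ as above, and then $c_0$ so large that Lemma~\ref{lem:noise} holds with $\eta^\omega$ compactly supported in $U$. None of these choices depends on $\omega$. The function $m^\omega:=1+(\eta^\omega/\sigma)\circ\iota^{-1}$, extended by $1$ outside $V$, is smooth and positive on $Z$. Let $\Phi$ be the flow of the smooth vector field $\mathcal Y/m^\omega$. On $V$ we have
\[
\mathcal Y/m^\omega=\iota_*\Big(\frac{\mathcal X}{\sigma+\eta^\omega}\Big),\qquad m^\omega\rho=\iota_*\big((\sigma+\eta^\omega)\Leb\big).
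\]
As $V$ is dense, $\Phi$ preserves $m^\omega\rho$. Let $\rho^\omega$ be the normalization of this measure.

Set $O=j_0^{-1}(U)$ and $j=\iota\circ j_0$. In the fundamental domain, the map which replaces the coordinate $u$ by $H(u,v)$ and forgets $v$ is smooth and sends $\Gamma_x$ to $x$. The image of $K$ under this map is a null set, since $\dim K<d-1$. Hence $\Gamma_x$ and its last point lie in $U$ for almost every $x$, and $O$ has full measure. For such $x$ we put
\[
\varphi^0(x):=\int_{\Gamma_x}\sigma\,dt\ \ge\ \frac{\inf\sigma}{\|\mathcal X\|_\infty}\,,
\]
and we put $\varphi^0=1$ elsewhere. The time of $\Phi$ along $\iota(\Gamma_x)$ is given by $ds=(\sigma+\eta^\omega)\,dt$. By Lemma~\ref{lem:noise}, this arc is travelled in time $\varphi^\omega(x)$. In the coordinates $(x,s)$ the measure $m^\omega\rho$ is $dx\,ds$. This proves (a), (b) and the integrability of $\varphi^0$.

It remains to compute the entropy. Consider an ergodic invariant probability measure of $\Phi$ which is not carried by a fixed point. It is carried by $\iota(U\setminus K_0)$, where the circle coordinate $v$ strictly increases along orbits, by \eqref{eq:speed}. By recurrence, almost every orbit crosses $j(O)$ infinitely often in both time directions. Two successive crossings are of the form $j(x)$ and $j(x+\alpha)$, and the time between them is bounded below. For this measure, $\Phi$ is therefore a special flow over the translation by $\alpha$ with a finite invariant measure. Its entropy is zero by Abramov's formula. By the variational principle, $\Phi$ has zero topological entropy.
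\end{proof}

\appendix
\section{Hitting and return processes}

Here $F$ is any transformation preserving a probability measure $\rho$.

\begin{lemma}\label{lem:stable}
For $\psi\in\Psi$ there is a constant $C_\psi$ with the following property. If $\rho(A)>0$ and $\rho(A\triangle A')\le\delta\rho(A)$ with $\delta\le\frac12$, then $|L_F(A,\psi)-L_F(A',\psi)|\le C_\psi\delta$.
\end{lemma}

\begin{proof}
Set $a=\rho(A)$ and $a'=\rho(A')$, so that $|a-a'|\le\delta a$. Then
\[
\int|\N_A(\psi)-\N_{A'}(\psi)|\,d\rho\le\sum_{n\le2T/a}\big(a|\psi(an)-\psi(a'n)|+\delta a\|\psi\|_\infty\big)=O(\delta).\qedhere
\]
\end{proof}

For ergodic systems, the passage from $\rho$ to $\rho(\cdot|A_r)$ in the next lemma is due to Haydn, Lacroix and Vaienti \cite{HLV} for the first return, and to Zweim\"uller \cite{Zwei} for the whole process. We include a proof, which does not use ergodicity.

\begin{lemma}\label{lem:general}
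There is a countable set $\Psi_0\subset\Psi$ with the following property. Suppose that $0<\rho(A_r)\to0$ and that $L_F(A_r,\psi)\to\Lambda(\psi)$ for all $\psi\in\Psi_0$. Then $\N_{A_r}$ converges in distribution to the standard Poisson process $\mathcal P$, both under $\rho$ and under $\rho(\cdot|A_r)$.
\end{lemma}

\begin{proof}
Write $A=A_r$ and $a=\rho(A)$. For nonnegative $\psi,\psi'\in C_c([0,\infty[)$,
\[
|L_F(A,\psi)-L_F(A,\psi')|\le a\sum_{n\ge1}|\psi-\psi'|(an)\longrightarrow\|\psi-\psi'\|_{L^1}\,.
\]
Take $\Psi_0$ dense in $L^1$ norm among these functions. The Laplace functionals then converge on all of them, which gives the convergence under $\rho$ \cite[Proposition 3.19]{Resnick}.

Let $\mathcal E$ be the set of point measures with prescribed numbers of atoms in finitely many given intervals $]t_{i-1},t_i]$, where $t_0=0$. Fix $\delta>0$. Let $\mathcal E_\delta$ be the set of point measures which have an atom in $]0,\delta]$ and which belong to $\mathcal E$ once the origin is moved to the last such atom. This is a continuity set for the law of $\mathcal P$, so
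\[
\rho(\N_A\in\mathcal E_\delta)\longrightarrow\mathbb P(\mathcal P\in\mathcal E_\delta)=\delta\,\mathbb P(\mathcal P\in\mathcal E)+O(\delta^2).
\]
Set $b=\lfloor\delta/a\rfloor$. Decomposing according to the last visit in $[1,b]$ and using invariance, we get
\[
\rho(\N_A\in\mathcal E_\delta)=\sum_{n=1}^b\rho\big(A\cap\{\N_A\in\mathcal E\}\cap\{\text{no visit to $A$ in }[1,b-n]\}\big).
\]
The same identity, without the condition $\N_A\in\mathcal E$, computes $\rho(\N_A(]0,\delta])\ge1)$. So dropping the ``no visit'' condition increases the sum above by at most
\[
ab-\rho\big(\N_A(]0,\delta])\ge1\big)\longrightarrow\delta-1+e^{-\delta}=O(\delta^2).
\]
The sum then becomes $ab\,\rho(\N_A\in\mathcal E|A)$, and $ab\to\delta$. Hence
\[
\limsup_{r\to0}\big|\rho(\N_A\in\mathcal E|A)-\mathbb P(\mathcal P\in\mathcal E)\big|=O(\delta).
\]
Letting $\delta\to0$ gives the convergence of the finite dimensional distributions under $\rho(\cdot|A_r)$, and thus of the process.
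\end{proof}

\end{document}
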